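\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\title{Claim Prices Determine Search\\ in the Dutch Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleinberg, Waggoner and Weyl showed that a Dutch auction among bidders who
must pay to learn their values is equivalent to one among bidders who know
their ``covered call values'' for free. This paper gives a short,
self-contained proof, allowing correlated types and mixed strategies. The
correspondence forgets when bidders inspect. Rivals cannot tell the
difference, and no information is lost, because a bidder pays to inspect
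exactly when a high value would make her the winner. The bijection in the
original statement needs a proviso about values exactly equal to the strike
price, and an example shows that it is false without one.
\end{abstract}

\section{Introduction}

\citet{vickrey} observed that a Dutch auction, despite its moving clock, asks
each bidder for only one number: the price at which she will claim the item.
A bidder who must pay to learn her value chooses a second number, the price at
which she will inspect. The main theorem of \citet[Theorem~2]{kww}, henceforth
KWW, says that this second choice adds nothing. The equilibria correspond, with
the same utilities and revenue, to those of an ordinary Dutch auction in which
each value is capped at the reservation price of \citet{weitzman}. Such capped
values descend from the prevailing charge of \citet{weber}, and they also
underlie the consumer search models of \citet{armstrong} and \citet{cdk}.

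KWW's proof takes a lemma, four claims and an induction. They put best
responses in a monotone normal form and define a translation of strategies in
each direction. They check that both translations respect equivalence of
strategies and that both compositions are the identity on equivalence classes.
They then exchange the bidders one at a time, through a chain of hybrid
auctions drawn from $2n$ bidders. \citet{fulin} build on this correspondence to
learn approximate equilibria when bidders are independent. I know of no
substantially different proof.

The proof given here needs one map and one lemma. Rivals care only about the
distribution of a bidder's claim price, so inspection prices can be erased for
all bidders at once, with no hybrid auctions. Each bid need only be compared
with the bid at the cap, so no normal form is required. Finally, who inspects
can be read off from who wins, so there are no compositions to check. Several
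ingredients are borrowed. The map is KWW's translation $\mu$, the main case of
the surjectivity argument is their $\lambda$, and identity~\eqref{penalty} is
the calculation behind their Lemma~1. Identity~\eqref{crossing} is the usual
single-crossing comparison, as in \citet{myerson}. Everything used is proved
below.

Section~\ref{prelim} sets up the model and Section~\ref{main} proves the
theorem. One clause of KWW's statement has to be corrected. If a value equals
its cap with positive probability, the bijection requires that the bidder treat
this value as she treats higher ones. Section~\ref{sharp} shows that otherwise
no bijection of the asserted kind need exist. The other clauses hold for every
equilibrium, with no proviso.

\section{Preliminaries}\label{prelim}

\subsection{Model}

There are $n$ risk-neutral bidders and one item. The type profile $\theta$ is
drawn from an arbitrary common prior, and bidder $i$ sees $\theta_i$. Given
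$\theta$, the values $v_i\sim F_{\theta_i}$ are independent, with
$\E[v_i^+\mid\theta_i]<\infty$. Bidder $i$ learns $v_i$ only by
\emph{inspecting}, which is instantaneous, is hidden from her rivals, costs
$c_i=c_i(\theta_i)\ge0$ and is required for purchase. Her utility is her value
minus the price if she buys, less $c_i$ if she inspects. All spaces are
standard Borel and all functions are measurable.

In the Dutch auction the price falls from $\infty$ to $0$, and the first bidder
to \emph{claim} the item buys it at the current price. Bidders who wish to act
at the same price take turns, in an order that is either fixed or drawn
secretly and independently of everything else. In one turn a bidder may inspect
and then claim.\footnote{KWW's argument also relies on a bidder who has just
inspected being able to buy at the current price. Taking turns makes this
precise in the event of a tie.}

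Until the auction ends, a bidder learns nothing about her rivals except that
none has claimed. Her strategy is therefore a \emph{plan} for each type: an
inspection price $T_i$ and a claim price $B_i\le T_i$. Both may depend on
$\theta_i$ and on a private random seed $\rho_i$, but only $B_i$ may depend on
$v_i$. Either may be $\bot$ (``never''), which ranks below all prices, and
$T_i$ may be $\infty$. In an \emph{equilibrium}, each type's plan maximizes her
conditional expected utility.

\subsection{Covered counterparts}

The next two definitions are KWW's.

\begin{definition}
If $c_i>0$, the \emph{strike price} $\sigma_i$ is defined by
$\E[(v_i-\sigma_i)^+\mid\theta_i]=c_i$. If $c_i=0$, put $\sigma_i=\infty$. The
\emph{covered call value} is $\kappa_i=\min\{v_i,\sigma_i\}$. The
\emph{covered counterpart} of bidder $i$ values the item at $\kappa_i$ and
sees $\theta_i$ and $\kappa_i$ for free, so she chooses only a claim price
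$\beta_i(\theta_i,\rho_i,\kappa_i)$.
\end{definition}

Call the Dutch auction among the original bidders the \emph{search auction},
and the one among their counterparts the \emph{covered auction}. Note that if
$c_i>0$, then $\kappa_i=\sigma_i$ with positive probability given $\theta_i$.

\begin{definition}
The \emph{sale} records the winner, if any, and the price. The \emph{outcome}
is the sale together with the set of bidders who pay a positive inspection
cost. Two equilibria of the same auction are \emph{functionally equivalent} if,
for almost every profile of types and values, they give the same distribution
of outcomes.
\end{definition}

For pure strategies this says that the outcomes agree almost surely. In the
covered auction the values are the $\kappa_i$ and the outcome is just the sale.

\section{Forgetting Inspection Preserves Equilibrium}\label{main}

Given a strategy profile $s$ of the search auction, let $\Phi(s)$ be the profile
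of the covered auction in which counterpart $i$ draws her claim price from the
distribution of $B_i$ under $s$, conditional on $(\theta_i,\kappa_i)$. Say that
$s$ \emph{exercises at the money} if, almost surely, a bidder who inspects and
finds $v_i$ exactly equal to $\sigma_i$ obtains the item. Every profile does so
unless some value distribution has an atom at its own strike price.

\begin{theorem}\label{thm}
For every prior, $\Phi$ maps equilibria of the search auction to equilibria of
the covered auction, preserving expected revenue and the expected utility of
every type. It induces a bijection from the functional equivalence classes of
equilibria that exercise at the money onto the functional equivalence classes
of equilibria of the covered auction.
\end{theorem}

\subsection{One bidder's problem}

Fix a bidder, her type and her rivals' strategies, and suppress them in the
notation. Let $x(p)$ be the probability, given her type, that no rival claims
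before her turn at price $p$, and let $x(\bot)=0$. This function is
non-decreasing. Values and seeds are independent given $\theta$, and her own
have a distribution that depends only on her type. Hence $x$ is unchanged by
conditioning on her seed and value, and \emph{it depends on her rivals'
strategies only through the distribution of each $B_j$ given $\theta_j$}.

Write $\pi(k,p)=x(p)(k-p)$, with $\pi(k,\bot)=0$. The expected utilities of the
bidder and her counterpart are
\[
u(T,B)=\E[\pi(v,B)-x(T)\,c]
\qquad\text{and}\qquad
u^\circ(B)=\E[\pi(\kappa,B)].
\]
It is harmless to let $B$ depend on $v$ in $u^\circ$, since the counterpart can
reproduce the joint distribution of $(\kappa,B)$ by randomizing. Substituting
$v=\kappa+(v-\sigma)^+$ and $c=\E[(v-\sigma)^+]$, and using the independence of
$T$ and $v$, gives
\begin{equation}\label{penalty}
u(T,B)=u^\circ(B)-\E\big[\big(x(T)-x(B)\big)(v-\sigma)^+\big].
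\end{equation}
Call the last expectation the \emph{penalty}. It is non-negative because
$B\le T$. When $c>0$, the definition of $\pi$ also gives, for any $t$ and $p$,
\begin{equation}\label{crossing}
\pi(\kappa,t)-\pi(\kappa,p)
=\big[\pi(\sigma,t)-\pi(\sigma,p)\big]+(\sigma-\kappa)\big(x(p)-x(t)\big).
\end{equation}

\begin{lemma}\label{lem}
\textup{(a)} A plan $(T,B)$ is a best response if and only if $B$ is a best
response for the counterpart and the penalty is zero.

\textup{(b)} If $c>0$ and $B=\beta(\rho,\kappa)$ is a best response for the
counterpart, then almost surely $B\le\beta(\rho,\sigma)$ or $x(B)=0$.
\end{lemma}

\begin{proof}
If $c=0$, the penalty vanishes and $T=\infty$ permits any $B$. So let $c>0$.

(a) Let $t$ maximize $\pi(\sigma,\cdot)$ to within $\varepsilon$. Given any $B$,
put $B^t=t$ if $\kappa=\sigma$ or $B>t$, and $B^t=B$ otherwise.
By~\eqref{crossing} with $p=B$, we have
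$\pi(\kappa,B^t)\ge\pi(\kappa,B)-\varepsilon$ pointwise. The plan $(t,B^t)$ has
no penalty, so $\sup u\ge\sup u^\circ$. By~\eqref{penalty} these two finite
suprema are equal, and (a) follows.

(b) Now $t=\beta(\rho,\sigma)$ almost surely maximizes $\pi(\sigma,\cdot)$,
since $\kappa=\sigma$ has positive probability. Thus $B^t$ is pointwise at
least as good as $B$. Where $B>t$ and $x(B)>0$, we have $\kappa<\sigma$, and
$B^t$ is strictly better: by~\eqref{crossing} if $x(B)>x(t)$, and because it is
cheaper if $x(B)=x(t)$. As $B$ is optimal, this event has probability zero.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Equilibrium and payoffs.} The map $\Phi$ preserves the joint distribution
of types, covered call values and claim prices. It therefore preserves every
function $x$, and the joint distribution of $\theta$, $\kappa$ and the sale. In
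particular it preserves revenue and sends equivalent profiles to equivalent
profiles. If $s$ is an equilibrium, Lemma~\ref{lem}(a) and~\eqref{penalty} show
that $\Phi(s)$ is an equilibrium with the same utilities.

\medskip
\emph{Surjectivity.} Given an equilibrium $\beta$ of the covered auction,
define $s$ as follows. A type with $c=0$ inspects at the outset and claims at
$\beta(\rho,\kappa)$. A type with $c>0$ computes $t=\beta(\rho,\sigma)$, and
Lemma~\ref{lem}(b) leaves two cases.
\begin{itemize}
\item If $x(t)>0$, then $\beta(\rho,\kappa)\le t$ almost surely. She inspects
at $t$ and claims at $\beta(\rho,\kappa)$, or at $t$ on the exceptional null
set.
\item If $x(t)=0$, then $x(\beta(\rho,\kappa))=0$ almost surely; call her
\emph{idle}. She draws an independent copy $\kappa'$ of $\kappa$ and sets
$T=B=\beta(\rho,\kappa')$.\footnote{She cannot simply stay out, because a bid
that never wins may be what keeps a rival from waiting for a lower price.}
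\end{itemize}
Each type's claim price has the same distribution as under $\beta$, so every
$x$ is unchanged. So is $u^\circ$, since an idle bidder earns zero either way.
Moreover $B=T$ whenever $v\ge\sigma$. Hence $s$ exercises at the money, has no
penalties and is an equilibrium by Lemma~\ref{lem}(a). Almost surely, idle
bidders win under neither profile and all other claim prices agree, so the
sales agree. Thus $\Phi(s)$ is equivalent to $\beta$.

\medskip
\emph{Injectivity.} Let $s$ be an equilibrium that exercises at the money. We
recover its class from that of $\Phi(s)$. Since the penalties also vanish,
\begin{equation}\label{wins}
\text{almost surely, a bidder who inspects and finds $v\ge\sigma$ wins.}
\end{equation}
Given her type and seed, her claim prices at almost all values $v\ge\sigma$
therefore satisfy $x(B)=x(T)$, and by Lemma~\ref{lem}(a) they maximize
$\pi(\sigma,\cdot)$. If $x(T)>0$, only one price has both properties. If
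$x(T)=0$, she never gets to inspect. Either way the outcome depends on her
value only through $\kappa$, so it suffices to recover the distribution of the
outcome given $(\theta,\kappa)$.

Fix $\theta$, a set $S$ of bidders with positive costs and a measurable set $D$
of sales. The event that nobody in $S$ inspects and the sale lies in $D$ does
not depend on the values of the bidders in $S$. Its probability is therefore
unchanged by conditioning on $\kappa_S=\sigma_S$. This condition has positive
probability, and under it a member of $S$ inspects if and only if she wins,
by~\eqref{wins}. Hence
\begin{multline*}
\Pr(\text{nobody in $S$ inspects, sale}\in D\mid\theta,\kappa)\\
=\Pr(\text{nobody in $S$ wins, sale}\in D\mid
\theta,\ \kappa_{-S},\ \kappa_S=\sigma_S).
\end{multline*}
The class of $\Phi(s)$ determines the right side. By inclusion--exclusion over
$S$, the left side determines the distribution of the outcome.
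\end{proof}

\section{Values at the Strike Price May Break the Bijection}\label{sharp}

KWW state the bijection for all equilibria, with or without exercise at the
money. The proof of their Claim~2 takes the counterpart's bid at $\kappa=\sigma$
to be the inspection price, which overlooks that the values $v=\sigma$ and
$v>\sigma$ may lead to different bids. The following examples, which are not
needed for the proof above, show that no other map can repair this.

\begin{example}[Two ways to search behind the same bids]
Two bidders have independent values equal to $-1$, $1$ and $3$ with
probabilities $\frac12$, $\frac14$ and $\frac14$, and $c=\frac12$. Then
$\sigma=1$ and $\kappa=\pm1$ with equal probability. The covered auction has a
mixed equilibrium of the kind studied by \citet{maskinriley}. A bidder stays
out if $\kappa=-1$, and otherwise draws her claim price from $G(p)=p/(1-p)$ on
$[0,\frac12]$. Indeed, $\pi(1,p)=\frac12(1+G(p))(1-p)$ equals $\frac12$ on this
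interval and is smaller above it. Each bidder and the seller earn $\frac14$.

No other covered equilibrium has these payoffs. They sum to the largest
possible surplus, $\frac34$, so each bidder must plan to claim exactly when
$\kappa=1$. If her claim price then has distribution function $G_j$, her
rival's incentives require $\frac12(1+G_j(p))(1-p)\le\frac12$, that is,
$G_j\le G$. Strict inequality anywhere would push revenue above $\frac14$.

Yet by Lemma~\ref{lem}(a) the search auction has two symmetric equilibria with
these payoffs. In the first, a bidder draws $T$ from $G$ and claims at once if
$v\ge1$. In the second, she draws $T$ from the upper half of $G$, claims at once
if $v=3$, and claims at a draw from the lower half of $G$ if $v=1$. In both she
never claims if $v=-1$. Inspection is more likely in the second, so the two are
not functionally equivalent. No payoff-preserving map is injective on classes.
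\end{example}

\begin{example}[Pure strategies do not help]
A lone bidder has value $0$ or $2$ with equal probability and $c=1$, so
$\sigma=\kappa=0$. Her counterpart has two classes of optimal pure strategies:
stay out, or buy at price $0$. She herself has three: stay out, inspect and
always buy at $0$, or inspect and buy at $0$ only if $v=2$.
\end{example}

The proviso does not affect what can be said about payoffs. By
Theorem~\ref{thm}, every equilibrium has the same utilities and the same
distribution of sales as one that exercises at the money.

\section{Conclusion}

The equivalence rests on two features of the Dutch auction: rivals affect a
bidder only through a non-decreasing probability that the item is still
available, and she can buy at the moment she inspects. The proof uses nothing
about the set of allowed prices except that it is bounded below. It therefore
applies unchanged to a clock that moves in discrete steps, and to the
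bidder-specific reserve prices that KWW treat by a separate reduction in their
Appendix~E.

\end{document}
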